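\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3.1cm,right=3.1cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup^*}
\newcommand{\vol}{\mathrm{vol}}
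\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex%
  \vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[From the $U(1)$-Higgs flow to Brakke flow]{A short proof that the parabolic
$U(1)$-Higgs equations converge to integral Brakke flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parise, Pigati and Stern proved that the energy measures of solutions to the
gradient flow of the self-dual $U(1)$-Higgs energies $E_\epsilon$ converge, as
$\epsilon\to0$, to an integral Brakke flow of codimension two. We give a short,
self-contained proof of their theorem. One barrier supplies the parabolic
estimates, and the limit is then studied at a fixed time. Integrality follows
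from an asymptotic Bogomol'nyi identity and Stokes' theorem. The proof needs no
Huisken-type monotonicity, clearing-out or exponential decay, no compactness
theory for sections and connections, and no classification of planar solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Brakke's formulation \cite{Brakke} of mean curvature flow remains meaningful
after singularities form. One way to obtain Brakke flows is as singular limits
of parabolic equations whose solutions stay smooth. The model case is the
Allen--Cahn equation. Ilmanen \cite{Il93} showed that its energy measures
converge to a Brakke flow of hypersurfaces, and Tonegawa \cite{Tonegawa} showed
that the multiplicities are integers, up to a constant factor.

In codimension two the corresponding functional is the self-dual $U(1)$-Higgs
energy
\[
E_\epsilon(u,\nabla)=\int_M e,\qquad
e:=|\nabla u|^2+\epsilon^2|\omega|^2+\frac{(1-|u|^2)^2}{4\epsilon^2}.
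\]
Here $u$ is a section of a Hermitian line bundle $L\to M$, and $\nabla$ is a
metric connection with curvature $-i\omega$. Writing
$\nabla_t=\nabla_0-i\alpha_t$, the gradient flow of $E_\epsilon$ is
\begin{equation}\label{gf}
\dot u=-\nabla^*\nabla u+\frac{1-|u|^2}{2\epsilon^2}\,u,\qquad
\dot\alpha=-d^*\omega+\epsilon^{-2}\ang{iu,\nabla u}.
\end{equation}
Pigati and Stern \cite{PS} proved that critical points of bounded energy
concentrate along stationary integral varifolds. The parabolic version of this
result is the following theorem of Parise, Pigati and Stern.

\begin{theorem}[{\cite[Theorem 1.1]{PPS}}]\label{main}
Let $L$ be a Hermitian line bundle over a closed Riemannian manifold $(M^n,g)$,
$n\ge3$. For a sequence $\epsilon\to0$, let
$(u^\epsilon_t,\nabla^\epsilon_t)_{t\ge0}$ be smooth solutions of \eqref{gf}
with $E_\epsilon(u^\epsilon_0,\nabla^\epsilon_0)\le\Lambda$, and let
$\mu^\epsilon_t=e\,\vol_g$ be their energy measures. Then there are a
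subsequence and Radon measures $(\mu_t)_{t\ge0}$ such that
\begin{enumerate}[(i)]
\item $\mu_t^\epsilon\wto\mu_t$ along the subsequence, for every $t\ge0$;
\item $\frac1{2\pi}\mu_t$ is integer $(n-2)$-rectifiable for a.e.\ $t>0$;
\item $(\mu_t)_{t\ge0}$ is a Brakke flow in the sense of
Definition~\ref{brakke.def}.
\end{enumerate}
\end{theorem}

The proof in \cite{PPS}, which is the only one we know of, is parabolic
throughout. Starting from heat kernel estimates in \cite{Gamma}, it establishes
a Huisken-type monotonicity formula, clearing-out lemmas and exponential decay.
Rectifiability is obtained by comparing Gaussian and Euclidean densities and
studying tangent flows. For integrality, the vorticity set in a slice is covered
by disks of size $\epsilon$, a limit is extracted on each disk in a suitable
gauge, and Taubes' classification of planar solutions \cite{Taubes,JT} is
applied. Another blow-up gives the sharp constant in Brakke's inequality.

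The proof given here replaces these steps by three observations.

First, one comparison argument gives
\[
\max\Big\{\epsilon^2|\omega|,\ \frac\epsilon2|\nabla u|\Big\}
\le\frac{1-|u|^2}{2}+m,
\]
where $m$ solves a linear heat equation. The energy estimate for that equation
shows that $m/\epsilon$ is $O(\epsilon^{2/n})$ in $L^2$. Any positive power of
$\epsilon$ is enough to run the \emph{elliptic} monotonicity formula at most
points, so rectifiability can be proved one time at a time.

Second, two integrations by parts on $M$ show that Bogomol'nyi's inequality
$|J|\le e$, where $J$ is the gauge-invariant Jacobian, is asymptotically an
equality. The energy of a typical two-dimensional slice is therefore close to a
signed sum of integrals of $J$, and Stokes' theorem evaluates these in terms of
winding numbers. Individual vortices never have to be located.

Third, the limit of the stress-energy tensor already determines the sharp
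constant in Brakke's inequality, by Cauchy--Schwarz.

Several ingredients come from earlier work. Sato \cite{Sato} simplified
Ilmanen's theorem in dimensions two and three by working at fixed times, using
the theorem of R\"oger and Sch\"atzle \cite{RS}. Freguglia and Inversi
\cite{FI} recently extended that theorem to all dimensions. They obtain
positive density by inserting a rate for the Allen--Cahn discrepancy into the
elliptic monotonicity formula, and our Proposition~\ref{density} rests on the
same principle. The two differences controlled by our barrier are estimated
separately, by maximum principles, in \cite{PS,PPS}, following \cite{JT}. The
use of Allard's constancy lemma \cite{Allard} to select a slice is also from
\cite{PS,PPS}. The blow-up in Proposition~\ref{rect} and the duality argument
in Proposition~\ref{usc} are versions of arguments of Ambrosio and Soner
\cite{AS}. What we believe to be new is the common barrier with its $L^2$
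estimate (Proposition~\ref{barrier}) and the proof of quantization by integral
identities (Propositions~\ref{selfdual} and~\ref{integral}).

\begin{remark}
No result of \cite{PS,Gamma,PPS} is used in the proof. We do not assume that
$M$ is orientable or that $|u_0^\epsilon|\le1$. For time-independent solutions,
the argument also recovers the theorem of \cite{PS} quoted above.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec.pre} collects the identities satisfied by solutions and the
facts from geometric measure theory that we need. In Section~\ref{sec.bar} we
construct the barrier and the measures $\mu_t$, and select a set of good times
of full measure. At a good time we prove rectifiability in
Section~\ref{sec.rect} and integrality in Section~\ref{sec.int}.
Section~\ref{sec.brakke} derives Brakke's inequality.

\section{Preliminaries and notation}\label{sec.pre}

We assume $\epsilon\le1$ and usually omit $\epsilon$ and $t$ from the notation.
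Constants $C,c>0$ never depend on $\epsilon$. We write $D$ for the Levi-Civita
connection, $\Delta$ for the nonpositive (rough) Laplacian, and
$\Delta_H=dd^*+d^*d$. Vectors and covectors are identified, repeated indices
are summed, and $|\omega|^2=\sum_{a<b}\omega_{ab}^2$ in an orthonormal frame.
Set
\begin{gather*}
v:=\tfrac12(1-|u|^2),\qquad G:=\epsilon^2\omega,\qquad
\gamma:=\ang{iu,\nabla u},\qquad \psi_{ab}:=2\ang{i\nabla_au,\nabla_bu},\\
J:=\psi+2v\omega,\qquad \tau^2:=|\dot u|^2+\epsilon^2|\dot\alpha|^2,\qquad
\Xi:=\epsilon^{-2}(|G|^2-v^2).
\end{gather*}
Thus $e=|\nabla u|^2+\epsilon^{-2}(|G|^2+v^2)$. If $\nabla u=p+iq$ in a unit
frame of $L$, then $\psi=2p\wedge q$. Hence $|\psi|\le|\nabla u|^2$, which gives
Bogomol'nyi's inequality $|J|\le e$ \cite{Bog}.

\subsection{Bochner formulae}
The relation $\nabla_a\nabla_bu-\nabla_b\nabla_au=-i\omega_{ab}u$ and the second
equation in \eqref{gf} give
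\begin{equation}\label{first.order}
d\gamma=\psi-\epsilon^{-2}|u|^2G=J-\omega,\qquad
d^*G=\gamma-\epsilon^2\dot\alpha .
\end{equation}
Let $\cL:=\partial_t-\Delta+\epsilon^{-2}|u|^2$. Pairing the first equation in
\eqref{gf} with $u$, and using $\dot G=\epsilon^2d\dot\alpha$ and $dG=0$, we
find
\begin{equation}\label{vG}
\cL v=|\nabla u|^2,\qquad
(\partial_t+\Delta_H+\epsilon^{-2}|u|^2)G=\psi .
\end{equation}
Next, $\partial_t\nabla_au=\nabla_a\dot u-i\dot\alpha_au$ and
\[
\nabla_a\Delta u=\Delta\nabla_au-2i\omega_{ab}\nabla_bu-i(d^*\omega)_au
-\Ric_{ab}\nabla_bu .
\]
Since $\ang{u,\nabla_au}u+i\gamma_au=|u|^2\nabla_au$, it follows that
\[
\cL\nabla_au=\epsilon^{-2}(v\nabla_au-2iG_{ab}\nabla_bu)-\Ric_{ab}\nabla_bu .
\]
By the Weitzenb\"ock formula and Kato's inequality, there is $C_0=C_0(M)>0$
such that
\begin{equation}\label{kato}
\cL|G|\le|\nabla u|^2+C_0|G|,\qquad
\cL|\nabla u|\le\big(\epsilon^{-2}(v+2|G|)+C_0\big)|\nabla u|,
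\end{equation}
on the sets $\{G\ne0\}$ and $\{\nabla u\neq0\}$ respectively.

\subsection{The stress-energy tensor}
Define
\[
S(X,Y):=\ang{\nabla_Xu,\nabla_Yu}+\epsilon^2\ang{\iota_X\omega,\iota_Y\omega},
\qquad T:=eg-2S .
\]
Then
\begin{equation}\label{T.alg}
0\le S\le eg,\qquad -eg\le T\le eg,\qquad \tr T=(n-2)e-2\Xi .
\end{equation}
Expanding $\dv T$ with the curvature relation and $d\omega=0$ gives
\begin{align*}
\dv T(X)&=-2\ang{\nabla_Xu,\Delta u+\epsilon^{-2}vu}
-2\ang{\iota_X\omega,\gamma-\epsilon^2d^*\omega}\\
&=-2\ang{\nabla_Xu,\dot u}-2\epsilon^2\ang{\iota_X\omega,\dot\alpha}.
\end{align*}
In particular
\begin{equation}\label{divT}
|\dv T(X)|\le2\tau\,S(X,X)^{1/2}.
\end{equation}
For $\phi\in C^2(M)$, differentiating under the integral sign and integrating by
parts yields
\begin{equation}\label{eps.brakke}
\frac d{dt}\mu^\epsilon_t(\phi)
=\int_M\big(-2\phi\tau^2+\dv T(d\phi)\big)
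=-\int_M\big(2\phi\tau^2+\ang{T,D^2\phi}\big)=:\cB^\epsilon_t(\phi).
\end{equation}
The choice $\phi=1$ shows that
\begin{equation}\label{energy}
\mu_t^\epsilon(M)\le\Lambda,\qquad 2\int_0^\infty\!\!\int_M\tau^2\le\Lambda .
\end{equation}
Consequently $\cB^\epsilon_t(\phi)\le C(\phi)$ whenever $\phi\ge0$.

\subsection{Brakke flows and tools from measure theory}\label{sec.tools}
Let $\mu$ be a Radon measure on $M$ and $0\le\phi\in C^2(M)$. Suppose that on
$\{\phi>0\}$ the measure $\mu$ is $(n-2)$-rectifiable, with tangent projection
$P$, and has a mean curvature vector $H$ with $\int\phi|H|^2\,d\mu<\infty$. The
latter is defined by $\int\ang{P,DX}\,d\mu=-\int\ang{H,X}\,d\mu$ for $C^1$
fields $X$ supported in $\{\phi>0\}$. In this case set
\[
\cB(\mu,\phi):=\int_{\{\phi>0\}}\big(-\phi|H|^2+\ang{d\phi,P^\perp H}\big)\,d\mu,
\]
and otherwise set $\cB(\mu,\phi):=-\infty$.

\begin{definition}\label{brakke.def}
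A family $(\mu_t)_{t\ge0}$ is a \emph{Brakke flow} if, for every
$0\le\phi\in C^2(M)$, the function $t\mapsto\cB(\mu_t,\phi)$ is integrable on
bounded intervals and
\begin{align}
\mu_{t_2}(\phi)-\mu_{t_1}(\phi)&\le\int_{t_1}^{t_2}\cB(\mu_t,\phi)\,dt
&&\text{for all }0\le t_1<t_2,\label{brakke.int}\\
\limsup_{s\to t}\frac{\mu_s(\phi)-\mu_t(\phi)}{s-t}&\le\cB(\mu_t,\phi)
&&\text{for all }t\ge0.\label{brakke.pt}
\end{align}
\end{definition}

In \cite{PPS} the integral form \eqref{brakke.int} is proved, and
\eqref{brakke.pt} is quoted from \cite{Lahiri}. Besides standard linear
estimates, we use the following classical results.

\begin{enumerate}[(A)]
\item \emph{Besicovitch's theorems} \cite[2.8--2.9]{Federer}. Fix a small
$r_0=r_0(M)\in(0,1)$, less than the injectivity radius, and let $\mu,\lambda$ be
Radon measures on $M$. The set of $x$ such that
$\lambda(\bar B_r(x))>K\mu(\bar B_r(x))$ for some $r\le r_0$ has $\mu$-measure
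at most $C(M)\lambda(M)/K$. Also, $\mu$-a.e.\ point is a Lebesgue point of a
given $\mu$-integrable function.
\item \emph{A rectifiability criterion} \cite[Theorem 11.8]{Simon}. Suppose
that at $\mu$-a.e.\ $x$ the measures $E\mapsto r^{2-n}\mu(\exp_x(rE))$ converge,
as $r\to0$, to $\theta(x)\cH^{n-2}\mres P_x$, for an $(n-2)$-plane $P_x$ and
$\theta(x)\in(0,\infty)$. Then $\mu$ is $(n-2)$-rectifiable, with multiplicity
$\theta$ and tangent planes $P_x$.
\item \emph{Upper semicontinuity of $\cB$} \cite[\S7]{Il94}. If
$\nu_k\wto\nu$ and each $\nu_k$ is integer $(n-2)$-rectifiable, then
$\limsup_k\cB(\nu_k,\phi)\le\cB(\nu,\phi)$. This is used only to pass from
\eqref{brakke.int} to \eqref{brakke.pt}.
\end{enumerate}

We also need a weak form of Allard's constancy lemma \cite{Allard}. The proof
below follows De Philippis, De Rosa and Ghiraldin \cite{DDG}.

\begin{lemma}\label{allard}
Let $h$, $F_{ab}$, $f_a$ be sequences of smooth functions on the unit ball
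$B\subset\R^{n-2}$, with $\partial_ah=\partial_bF_{ab}+f_a$. Suppose that
$F,f\to0$ in $L^1(B)$, and that $h$ is bounded in $L^1(B)$ and converges to a
constant $\theta$ in distributions. Then $h\to\theta$ in measure.
\end{lemma}

\begin{proof}
Let $\zeta\in C^\infty_c(B)$. Then
$\partial_a(\zeta h)=\partial_b(\zeta F_{ab})+\tilde f_a$, where $\tilde f$ is
supported in $B$ and bounded in $L^1$. If $\Gamma$ is the fundamental solution
of $\Delta$, then
\[
\zeta h=\partial_a\partial_b\Gamma*(\zeta F_{ab})+\partial_a\Gamma*\tilde f_a .
\]
The first term tends to zero in distributions, and also in measure by the
Calder\'on--Zygmund weak $(1,1)$ estimate. The second term is precompact in
$L^1_{loc}$, because $d\Gamma\in L^1_{loc}$, so it converges in $L^1_{loc}$ to
its distributional limit $\zeta\theta$.
\end{proof}

\section{Discrepancy bounds and good times}\label{sec.bar}

\subsection{The barrier}
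By \eqref{vG} and \eqref{kato}, $|G|-v$ is a subsolution for $\cL$ up to
curvature terms. So is $\frac\epsilon2|\nabla u|-v$, wherever it is positive and
larger than $|G|-v$. Hence one barrier controls both.

\begin{proposition}\label{barrier}
For each $\epsilon$ there is a continuous function $m\ge0$ on
$M\times[0,\infty)$ such that
\begin{gather}
\max\big\{|G|,\tfrac\epsilon2|\nabla u|\big\}\le v+m,\label{bar.pt}\\
\int_0^t\!\!\int_Mm^2\le C(t)\,\epsilon^{2+4/n}\qquad\text{for all }t>0.
\label{bar.L2}
\end{gather}
Moreover, at each time $t>0$, and for $\epsilon$ small depending on $t$,
\begin{equation}\label{sup}
|u|+|G|+\epsilon\sqrt e+\epsilon|dv|+\epsilon|DG|\le C(t).
\end{equation}
\end{proposition}

\begin{proof}
Let $m$ solve the linear problem
\[
\cL m=C_0(m+v^+),\qquad m=2\epsilon\sqrt e\ \text{ at }t=0.
\]
The data are Lipschitz, so $m$ is continuous and is a classical solution for
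$t>0$. By the maximum principle, $m\ge0$.

Write $f$ for the left side of \eqref{bar.pt}. At $t=0$ we have $f\le v+m$. If
\eqref{bar.pt} fails, then for some $t_1$ the function
$\exp(-(C_0+1)t)(f-v-m)$ has a positive maximum over $M\times[0,t_1]$, at a
point $p$ with positive time. Choose $\tilde f$ among $0$, $|G|$ and
$\frac\epsilon2|\nabla u|$ with $\tilde f(p)=f(p)$, taking $\tilde f=0$ if
$f(p)=0$. Then $\tilde f\le f$, and $\tilde f$ is smooth near $p$. We claim that
\[
\cL\tilde f\le|\nabla u|^2+C_0f\qquad\text{at }p.
\]
This is trivial for the first choice, and it is \eqref{kato} for the second.
For the third, we have $v\le f$ and $|G|\le f$ at $p$, so \eqref{kato} gives
\[
\cL\tilde f\le3\epsilon^{-2}f^2+C_0f=\tfrac34|\nabla u|^2+C_0f.
\]
By the claim and \eqref{vG}, $h:=\tilde f-v-m$ satisfies $\cL h\le C_0h$ at $p$.
But maximality gives $\cL h\ge(C_0+1)h$ at $p$, where $h>0$. This contradiction
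proves \eqref{bar.pt}.

Multiply the equation for $m$ by $m$ and use $\int_Mv^2\le\Lambda\epsilon^2$:
\[
\frac d{dt}\int_Mm^2+2\int_M\big(|dm|^2+\epsilon^{-2}|u|^2m^2\big)
\le3C_0\int_Mm^2+C_0\Lambda\epsilon^2 .
\]
Initially $\int_Mm^2\le4\Lambda\epsilon^2$, so Gronwall's lemma gives
\[
\int_0^t\!\!\int_M\big(m^2+|dm|^2+\epsilon^{-2}|u|^2m^2\big)\le C(t)\epsilon^2 .
\]
At each time the set $\{|u|^2<\frac12\}=\{v>\frac14\}$ has volume at most
$16\Lambda\epsilon^2$. Applying the H\"older and Sobolev inequalities on this
set, we get
\[
\int_Mm^2\le2\int_M|u|^2m^2+C\epsilon^{4/n}\int_M(m^2+|dm|^2).
\]
Integrating in time gives \eqref{bar.L2}.

Finally, $v^+\le\frac12$, so $(\partial_t-\Delta-C_0)(m+\frac12)\le0$. The heat
semigroup maps $L^2$ to $L^\infty$, and therefore $m\le C(t)$ on
$M\times[t/2,t]$. Since $-m\le v\le\frac12$ by \eqref{bar.pt}, the first four
terms in \eqref{sup} are bounded there. Then \eqref{vG} shows that
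$|(\partial_t+\Delta_H)G|\le C\epsilon^{-2}$ there. The interior gradient
estimate for this linear system on $B_\epsilon(x)\times(t-\epsilon^2,t]$ gives
$|DG|\le C/\epsilon$.
\end{proof}

We record three pointwise consequences of \eqref{bar.pt}:
\begin{equation}\label{conseq}
v^-\le m,\qquad e\le12\,\epsilon^{-2}\big((v^+)^2+m^2\big),\qquad
\Xi\le\epsilon^{-2}m(2|v|+m).
\end{equation}

\subsection{Passing measures to the limit}\label{sec.lim}
For $0\le\phi\in C^2(M)$, the function
$t\mapsto\mu^\epsilon_t(\phi)-C(\phi)t$ is nonincreasing by \eqref{eps.brakke}.
Apply Helly's selection theorem to countably many such $\phi$ whose span is
dense in $C^0(M)$. A diagonal argument gives a subsequence, fixed from now on,
such that $\mu_t^\epsilon\wto\mu_t$ for every $t\ge0$. This proves
Theorem~\ref{main}(i).

By \eqref{energy} and \eqref{bar.L2}, the functions
\begin{equation}\label{Q}
Q^\epsilon(t):=\int_M\big(\tau^2+\epsilon^{-2-4/n}m^2\big)
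\qquad\text{satisfy}\qquad\int_0^{t_1}Q^\epsilon(t)\,dt\le C(t_1).
\end{equation}
Call a time $t>0$ \emph{good} if $\liminf_{\epsilon\to0}Q^\epsilon(t)<\infty$.
By Fatou's lemma, almost every time is good.

\section{Density bounds and rectifiability}\label{sec.rect}

In this section and the next, fix a good time $t$ and any subsequence along
which $Q^\epsilon(t)$ is bounded. Constants may depend on these choices. Write
$\mu^\epsilon=\mu^\epsilon_t$ and $\mu=\mu_t$. In addition to \eqref{sup}, we
have
\begin{equation}\label{static}
\int_M\big(e+\tau^2+|\dv T|\big)\le C,\qquad
\int_M\epsilon^{-2}m^2\le C\epsilon^{4/n},\qquad
\int_M\Xi^+\le C\epsilon^{2/n},
\end{equation}
by \eqref{divT}, \eqref{conseq} and Cauchy--Schwarz. After passing to a further
subsequence,
\[
T\,\vol_g\wto A\mu,\qquad
\lambda^\epsilon:=\big(|\dv T|+2\epsilon^{-2/n}\Xi^+\big)\vol_g\wto\lambda,
\]
for a bounded field $A$ of symmetric endomorphisms and a Radon measure
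$\lambda$. By \eqref{T.alg} and \eqref{static},
\begin{equation}\label{A}
A\le I,\qquad\tr A\ge n-2,\qquad
\Big|\int_M\ang{A,DX}\,d\mu\Big|\le\int_M|X|\,d\lambda
\end{equation}
for all $C^1$ vector fields $X$.

\subsection{Energy away from the core}
The next lemma takes the place of exponential decay. For $0<\delta<\frac14$ set
\[
v_\delta:=\min\{v^+,\delta\},\qquad w_\delta:=\epsilon^{-2}v\,v_\delta\ge0.
\]

\begin{lemma}\label{tail}
We have $e\le12(w_\delta+\epsilon^{-2}m^2)$ on $\{v\le\delta\}$. Moreover, for
$0\le\phi\in C^1(M)$,
\[
\limsup_{\epsilon\to0}\int_M\phi\,w_\delta\le2\delta\,\mu(\phi).
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{conseq}. For the second, multiply
$\cL v=|\nabla u|^2$ by $\phi v_\delta$, integrate over $M$, and discard the
nonnegative term $\phi\ang{dv,dv_\delta}$. As $|u|^2=1-2v$, we obtain
\[
\int_M\phi\,w_\delta\le\int_M\phi\,v_\delta\big(|\nabla u|^2+2\epsilon^{-2}v^2\big)
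+\int_Mv_\delta\big(\phi|\dot v|+|d\phi||dv|\big).
\]
The first term on the right is at most $2\delta\mu^\epsilon(\phi)$. The second
is $O(\epsilon)$, because $\|v_\delta\|_{L^2}\le C\epsilon$,
$|\dot v|\le C\tau$ and $|dv|\le C\sqrt e$.
\end{proof}

\subsection{Existence of the density}
The covering argument below is modeled on the proof of Allard's compactness
theorem; see \cite[\S42]{Simon}.

\begin{proposition}\label{density}
For $\mu$-a.e.\ $x$, the limit
$\theta(x):=\lim_{r\to0}\mu(B_r(x))/|B_r^{n-2}|$ exists and lies in
$(0,\infty)$.
\end{proposition}

\begin{proof}
Fix $K>4$. Let $Z^\epsilon$ be the set of points $x$ such that
\[
v(x)\ge1/K,\qquad
\lambda^\epsilon(B_r(x))\le K\mu^\epsilon(B_r(x))\quad\text{for all }r\le r_0 .
\]
By Lemma~\ref{tail} and (A), $\mu^\epsilon(M\setminus Z^\epsilon)\le C/K+o(1)$.

Let $x\in Z^\epsilon$ and $B_r=B_r(x)$. The field $X=\frac12d(\dist(x,\cdot)^2)$
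satisfies $|X|\le r$ and $|DX-I|\le Cr$ on $B_r$. Since $T\le eg$, the
divergence theorem gives
\begin{align*}
r\frac d{dr}\mu^\epsilon(B_r)&\ge\int_{B_r}\big(\ang{T,DX}+\dv T(X)\big)\\
&\ge(n-2-Cr)\mu^\epsilon(B_r)-(r+\epsilon^{2/n})\lambda^\epsilon(B_r),
\end{align*}
where the second line uses the trace formula in \eqref{T.alg}. Hence
\[
\frac d{dr}\log\big(r^{2-n}\mu^\epsilon(B_r)\big)\ge-(C+K)-K\epsilon^{2/n}/r .
\]
Set $\Theta^\epsilon(x,r):=\exp((C+K)r)\,r^{2-n}\mu^\epsilon(B_r(x))$. The
integral of $\epsilon^{2/n}/r$ over $[\epsilon,r_0]$ tends to zero, so uniformly
in $x\in Z^\epsilon$,
\begin{equation}\label{mono}
\Theta^\epsilon(x,r)\ge(1-o(1))\,\Theta^\epsilon(x,s)
\qquad\text{for }\epsilon\le s\le r\le r_0 .
\end{equation}
Also $v\ge1/(2K)$ on $B_{c\epsilon/K}(x)$ by \eqref{sup}, and
$e\ge\epsilon^{-2}v^2$. Thus $\Theta^\epsilon(x,\epsilon)\ge c(K)>0$.

Let $Z:=\bigcap_{\eta>0}\overline{\bigcup_{\epsilon<\eta}Z^\epsilon}$. Its
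complement is an increasing union of open sets, each of which misses
$Z^\epsilon$ for small $\epsilon$. Therefore $\mu(M\setminus Z)\le C/K$. Each
$x\in Z$ is a limit of points $x^\epsilon\in Z^\epsilon$ along a subsequence,
and then $\mu^\epsilon(B_r(x^\epsilon))\to\mu(B_r(x))$ for all but countably
many $r$. By \eqref{mono}, the function $\exp((C+K)r)\,r^{2-n}\mu(B_r(x))$ is
nondecreasing on $(0,r_0)$ and bounded below by $c(K)$. So the conclusion holds
on $Z$, and we let $K\to\infty$.
\end{proof}

\subsection{Proof of rectifiability}
Call $x$ \emph{generic} if the conclusion of Proposition~\ref{density} holds at
$x$, if $x$ is a Lebesgue point of $A$ with respect to $\mu$, and if
$\lambda(B_r(x))=O(r^{n-2})$ as $r\to0$. By (A), $\mu$-a.e.\ point is generic.

\begin{proposition}\label{rect}
At a generic point $x$, the endomorphism $A(x)$ is the orthogonal projection
onto an $(n-2)$-plane $P$, and the measures $E\mapsto r^{2-n}\mu(\exp_x(rE))$
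converge to $\theta(x)\cH^{n-2}\mres P$ as $r\to0$. In particular, by
\textup{(B)}, $\mu$ is $(n-2)$-rectifiable and $A$ is its tangent projection.
\end{proposition}

\begin{proof}
Let $\hat\mu$ be any subsequential limit of these measures. Then
$\hat\mu(B_\rho)=\theta(x)|B_\rho^{n-2}|$ for all $\rho>0$. Given
$X\in C_c^1(\R^n;\R^n)$, test \eqref{A} with $rX(\cdot/r)$ in normal
coordinates and divide by $r^{n-2}$. The right side is $O(r)$, so
$\int\ang{A(x),DX}\,d\hat\mu=0$. This says that $\hat\mu$ is invariant under
translations along the range $P$ of $A(x)$. Thus
$\hat\mu=(\cH^{\dim P}\mres P)\otimes\sigma$ for a nonzero measure $\sigma$ on
$P^\perp$, and the growth of $\hat\mu(B_\rho)$ as $\rho\to\infty$ forces
$\dim P\le n-2$.

Since $A(x)\le I$ and $\tr A(x)\ge n-2$, it follows that $\dim P=n-2$ and that
all nonzero eigenvalues of $A(x)$ equal $1$. Finally, the ratio
$\hat\mu(B_\rho)/|B^{n-2}_\rho|$ tends to $\sigma(\{0\})$ as $\rho\to0$ and to
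$\sigma(P^\perp)$ as $\rho\to\infty$. Both limits equal $\theta(x)$, so
$\sigma$ is a point mass of size $\theta(x)$ at the origin.
\end{proof}

\section{Integrality}\label{sec.int}

\subsection{Asymptotic self-duality}
The following is an integrated, higher-dimensional counterpart of Taubes'
theorem \cite{Taubes} that planar critical points solve the first-order vortex
equations. Let
\[
\xi:=\frac{|G|-v}{\epsilon},\qquad
\cD:=\xi^2+\big(|G|e-\ang{J,G}\big).
\]
Both summands of $\cD$ are nonnegative, because $|J|\le e$.

\begin{proposition}\label{selfdual}
We have $\int_M\cD\to0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{rect}, $\tr A=n-2$, so \eqref{T.alg} gives
$\int_M\Xi\to0$. Since $\int_M\Xi^+\to0$, we have $\Xi\to0$ in $L^1$. Also
$\xi^2\le2|\Xi|+8\epsilon^{-2}m^2$, because $v^-\le m$. Hence $\xi\to0$ in
$L^2$.

For the second summand, write
\[
|G|e-\ang{J,G}=\big(v|\nabla u|^2-\ang{\psi,G}\big)+\epsilon\xi|\nabla u|^2+|G|\xi^2 .
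\]
The last two terms tend to zero in $L^1$ by \eqref{sup}. It therefore suffices
to show that $\int_M(v|\nabla u|^2-\ang{\psi,G})\le o(1)$. Multiplying
$\cL v=|\nabla u|^2$ by $v$, and using $\int_M|v\dot v|\le C\epsilon$, we get
\[
\int_Mv|\nabla u|^2=\int_M\big(|dv|^2+\epsilon^{-2}|u|^2v^2\big)+O(\epsilon).
\]
On the other hand, \eqref{first.order} gives
\begin{align*}
\int_M\ang{\psi,G}&=\int_M\big(\ang{\gamma,d^*G}+\epsilon^{-2}|u|^2|G|^2\big)\\
&=\int_M\big(|DG|^2+\epsilon^{-2}|u|^2|G|^2\big)+O(\epsilon).
\end{align*}
In the second line we used that $\gamma$ is bounded in $L^2$ and
$\|\gamma-d^*G\|_{L^2}\le C\epsilon$, followed by the Weitzenb\"ock formula
$\int_M|d^*G|^2=\int_M|DG|^2+O(\int_M|G|^2)$ for the closed form $G$.

Since $|G|=v+\epsilon\xi$, Kato's inequality yields
\[
\int_M|DG|^2\ge\int_M|dv+\epsilon\,d\xi|^2\ge\int_M|dv|^2-2\int_M\epsilon\,\xi\,\Delta v .
\]
Subtracting, we obtain
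\[
\int_M\big(v|\nabla u|^2-\ang{\psi,G}\big)
\le\int_M\big(2\epsilon\,\xi\,\Delta v-|u|^2\Xi\big)+O(\epsilon).
\]
By \eqref{vG} and \eqref{sup}, $\epsilon|\Delta v|\le C(\tau+\sqrt e)$, which is
bounded in $L^2$. So the right side tends to zero.
\end{proof}

\subsection{Choice of a slice}
Fix a generic point $x$, write $\theta=\theta(x)$, and fix
$\delta\in(0,\frac14)$. Take normal coordinates $\R^{n-2}\times\R^2$ at $x$ in
which $P=\R^{n-2}\times\{0\}$, and let $z$ denote the variable in $\R^2$. Put
\[
\cC_r:=B^{n-2}_r\times B^2_r,\qquad
\Sigma_y:=\{ry\}\times\bar B^2_r\quad(y\in B_1^{n-2}).
\]
Integrals over the slices $\Sigma_y$ are taken with respect to $dz$. On $\cC_r$
the metric is Euclidean up to $O(r^2)$, and its Christoffel symbols are $O(r)$.

Let $\kappa:=\sum_{a\le n-2}S(\partial_a,\partial_a)$ be the tangential energy.
We collect all error terms in the function
\[
\cR:=\cD+\epsilon^{-2}m^2+\sqrt{\kappa e}+r^2e+r|\dv T|+e\,\mathbf 1_{\{|z|\ge r/2\}} .
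\]

\begin{lemma}\label{slice}
There are sequences $r\to0$ and $\epsilon=\epsilon(r)$, with $\epsilon/r\to0$,
and slices $\Sigma=\Sigma_{y(r)}$, such that
\[
\int_\Sigma e\to\theta,\qquad\int_\Sigma\cR\to0,\qquad
\int_\Sigma w_\delta\le5\delta\theta .
\]
\end{lemma}

\begin{proof}
We have $S\,\vol_g\wto\frac12(I-A)\mu$. Since $x$ is a Lebesgue point of $A$ and
$A(x)\partial_a=\partial_a$ for $a\le n-2$, it follows that
$\limsup_{\epsilon\to0}\int_{\cC_r}\kappa=o(r^{n-2})$. Likewise,
\[
\limsup_{\epsilon\to0}\int_{\cC_r}r|\dv T|\le r\lambda(\bar\cC_r)=O(r^{n-1}),
\qquad
\limsup_{\epsilon\to0}\int_{\cC_r}w_\delta\le2\delta\,\mu(\bar\cC_r),
\]
the latter by Lemma~\ref{tail}. Moreover
$\int_M(\cD+\epsilon^{-2}m^2)\to0$. Take any sequence $r\to0$. By
Proposition~\ref{rect}, we can choose $\epsilon(r)=o(r)$ in our subsequence so
small that the measures $E\mapsto r^{2-n}\mu^\epsilon(\exp_x(rE))$ converge to
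$\theta\cH^{n-2}\mres P$, and
\begin{equation}\label{avg}
\frac1{|B_r^{n-2}|}\int_{\cC_r}\cR\to0,\qquad
\frac1{|B_r^{n-2}|}\int_{\cC_r}w_\delta\le2\delta\theta+o(1).
\end{equation}
Up to factors $1+O(r^2)$, these two quantities are the averages over $y$ of
$\int_{\Sigma_y}\cR$ and $\int_{\Sigma_y}w_\delta$.

Choose $\chi\in C_c^\infty(B_1^2;[0,1])$ equal to $1$ on $B^2_{1/2}$, and set
$h(y):=\int_{\Sigma_y}\chi(z/r)\,e$. Then $h$ is bounded in $L^1(B_1^{n-2})$ and
converges to $\theta$ in distributions. Given
$Y\in C^1_c(B^{n-2}_1;\R^{n-2})$, insert the field
$X(ry,z):=r\chi(z/r)Y(y)$ into the identity
\[
\int_Me\dv X=\int_M\big(2\ang{S,DX}-\dv T(X)\big).
\]
The Euclidean divergence of $X$ is $\chi(z/r)\dv Y(y)$. The field $X$ has
components only in the directions $a\le n-2$, and for these
$|S(\partial_a,\cdot)|\le\sqrt{\kappa e}$. The errors due to the metric are
bounded by $Cr^2e\,(|Y|+|DY|)$. Integrating first in $z$, we therefore find
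\[
\int h\dv Y\,dy=\int\big(\ang{F,DY}+\ang{f,Y}\big)\,dy,\qquad
|F(y)|+|f(y)|\le C\int_{\Sigma_y}\cR,
\]
with $F$ and $f$ smooth and independent of $Y$. By \eqref{avg} and
Lemma~\ref{allard}, $h\to\theta$ in measure. Hence
$|\int_{\Sigma_y}e-\theta|+\int_{\Sigma_y}\cR\to0$ in measure as well. By
\eqref{avg} and Chebyshev's inequality, eventually
$\int_{\Sigma_y}w_\delta\le5\delta\theta$ on at least half of $B_1^{n-2}$. We
can thus choose $y(r)$ with all three properties.
\end{proof}

\subsection{The energy of the slice}

\begin{proposition}\label{integral}
At every generic point, $\theta\in2\pi\Z$.
\end{proposition}

\begin{proof}
We work on the slices $\Sigma$ of Lemma~\ref{slice}. Let
$\beta:=G(\partial_{n-1},\partial_n)$ and
$J_\Sigma:=J(\partial_{n-1},\partial_n)$. Every other component of $G$ has an
index $a\le n-2$, and so is at most $C\epsilon\sqrt\kappa$. Taking the metric
into account, and using $|G|\le\epsilon\sqrt e$ and $|J|\le e$, we get
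\[
\big||G|-|\beta|\big|\le C\epsilon(\sqrt\kappa+r^2\sqrt e),\qquad
\big|\ang{J,G}-\beta J_\Sigma\big|\le C\epsilon(\sqrt\kappa+r^2\sqrt e)\,e .
\]
Since $\epsilon\sqrt e\le C$ and $\kappa\le Ce$, the definition of $\cD$ now
gives
\begin{equation}\label{slice.err}
\epsilon^{-2}(v-|\beta|)^2+\big||\beta|e-\beta J_\Sigma\big|\le C\cR .
\end{equation}

By \eqref{sup}, the functions $v$ and $v-|\beta|$ are bounded and
$C/\epsilon$-Lipschitz. On a disk or annulus of width at least $\epsilon$, any
such function $\varphi$ satisfies
$\sup|\varphi|^4\le C\epsilon^{-2}\int\varphi^2$. As $\int_\Sigma\cR\to0$, we
conclude that
\[
v-|\beta|\to0\ \text{ uniformly on }\Sigma,\qquad
v\to0\ \text{ uniformly on }\Sigma\cap\{|z|\ge r/2\}.
\]
Choose a regular value $s\in(\delta/2,\delta)$ of $v|_\Sigma$ and let
$\Omega:=\Sigma\cap\{v>s\}$. For small $r$, this is a smooth, possibly empty,
domain whose closure misses $\partial\Sigma$, and $v/2\le|\beta|\le2v$ on
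$\bar\Omega$. In particular $\beta$ has constant sign on each component $U$ of
$\Omega$.

Trivialize $L$ over the disk $\Sigma$ and write $\nabla=d-i\alpha$ there, so
that $\omega=d\alpha$. Along $\partial U$ we have $|u|^2=1-2s>0$. Writing
locally $u=|u|\exp(i\vartheta)$, we get $\gamma=(1-2s)(d\vartheta-\alpha)$ along
$\partial U$. Since $J=\omega+d\gamma$, Stokes' theorem gives
\[
\int_UJ=\int_U\omega+(1-2s)\int_{\partial U}(d\vartheta-\alpha)
=(1-2s)\int_{\partial U}d\vartheta+2s\int_U\omega,
\]
and $\int_{\partial U}d\vartheta\in2\pi\Z$. Multiplying by the sign of $\beta$
and summing over the components, we find an integer $N$ with
\[
\int_\Omega\sgn(\beta)J_\Sigma=2\pi(1-2s)N+2s\,\epsilon^{-2}\int_\Omega|\beta| .
\]

It remains to compare this with the energy. On $\Omega$ we have
$|\beta|\ge\delta/4$, so $|e-\sgn(\beta)J_\Sigma|\le C\cR/\delta$ by
\eqref{slice.err}. Also $2s\epsilon^{-2}|\beta|\le4w_\delta$ on $\Omega$. On
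$\Sigma\setminus\Omega$, Lemma~\ref{tail} gives $e\le12(w_\delta+\cR)$.
Therefore
\[
\Big|\int_\Sigma e-2\pi(1-2s)N\Big|
\le12\int_\Sigma w_\delta+\frac C\delta\int_\Sigma\cR\le60\,\delta\theta+o(1).
\]
Since $\int_\Sigma e\to\theta$ and $s<\delta<\frac14$, this implies
$\dist(\theta,2\pi\Z)\le124\,\delta\theta$. Now let $\delta\to0$.
\end{proof}

\section{Brakke's inequality and proof of Theorem~\ref{main}}\label{sec.brakke}

\begin{proposition}\label{usc}
Let $t$ be a good time. Then $\mu_t$ has a mean curvature vector
$H\in L^2(\mu_t)$, normal to its tangent planes. Along any subsequence on which
$Q^\epsilon(t)$ is bounded,
\[
\limsup_{\epsilon\to0}\cB^\epsilon_t(\phi)\le\cB(\mu_t,\phi)
\qquad\text{for all }0\le\phi\in C^2(M).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{rect}, the only possible limit of $T\,\vol_g$ is $P\mu$,
where $P$ is the tangent projection of $\mu=\mu_t$. So $T\,\vol_g\wto P\mu$ and
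$S\,\vol_g\wto\frac12P^\perp\mu$ along the whole subsequence. For a $C^1$ field
$X$, \eqref{divT} gives
\[
-\int_M\ang{P,DX}\,d\mu=\lim_{\epsilon\to0}\int_M\dv T(X)
\le C\|P^\perp X\|_{L^2(\mu)} .
\]
By the Riesz representation theorem, the left side equals
$\int_M\ang{H,X}\,d\mu$ for some $H\in L^2(\mu)$ with $H=P^\perp H$. In
particular $\int_M\dv T(d\phi)\to\int_M\ang{d\phi,P^\perp H}\,d\mu$.

Again by \eqref{divT}, we have $2\dv T(X)-2S(X,X)\le2\tau^2$. Multiplying by
$\phi$ and passing to the limit,
\[
\int_M\phi\big(2\ang{H,X}-|P^\perp X|^2\big)\,d\mu
\le\liminf_{\epsilon\to0}\int_M2\phi\tau^2 .
\]
As $X\to H$ in $L^2(\mu)$, the left side tends to $\int_M\phi|H|^2\,d\mu$. The
claim follows from the definition \eqref{eps.brakke} of $\cB^\epsilon_t$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Part (i) was proved in Section~\ref{sec.lim}. Part (ii) holds at every good
time, by Propositions~\ref{rect} and~\ref{integral}. For (iii), fix
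$0\le\phi\in C^2(M)$. At good times,
\begin{align*}
\cB(\mu_t,\phi)={}&-\int_M\ang{P,D^2\phi}\,d\mu_t
-\sup_X\int_M\big(-2\ang{P,D(\phi X)}-\phi|X|^2\big)\,d\mu_t,
\end{align*}
where $X$ ranges over a countable dense set of $C^1$ fields containing $0$.
Hence $\cB(\mu_t,\phi)\le C(\phi)$. It is also measurable in $t$, since $P$ is a
limit of normalized second moments of $\mu_t$ on small balls, and so is a Borel
function of $(x,t)$.

Let $\eta>0$. We claim that for every $t>0$,
\[
\limsup_{\epsilon\to0}\big(\cB^\epsilon_t(\phi)-\eta Q^\epsilon(t)\big)
\le\cB(\mu_t,\phi).
\]
Indeed, $\cB^\epsilon_t(\phi)\le C(\phi)$. So if the left side is not
$-\infty$, then $Q^\epsilon(t)$ is bounded along a subsequence attaining it, and
Proposition~\ref{usc} applies. By \eqref{eps.brakke}, \eqref{Q} and Fatou's
lemma, for $0\le t_1<t_2$ we have
\[
\mu_{t_2}(\phi)-\mu_{t_1}(\phi)-\eta\,C(t_2)
\le\limsup_{\epsilon\to0}\int_{t_1}^{t_2}
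\big(\cB^\epsilon_t(\phi)-\eta Q^\epsilon(t)\big)\,dt
\le\int_{t_1}^{t_2}\cB(\mu_t,\phi)\,dt .
\]
Letting $\eta\to0$ gives \eqref{brakke.int}. As $\cB(\mu_t,\phi)$ is bounded
above for a.e.\ $t$, it is also integrable on bounded intervals.

The pointwise form follows by a standard argument, as in \cite{Lahiri}. Fix
$t\ge0$ and let $c_*$ be the left side of \eqref{brakke.pt}. Then
$c_*\le C(\phi)$, and we may assume $c_*>-\infty$. Take times $s_k\to t$ that
attain $c_*$, all on the same side of $t$. By \eqref{brakke.int} there are good
times $t_k$ strictly between $s_k$ and $t$ with
$\liminf_k\cB(\mu_{t_k},\phi)\ge c_*$. By the monotonicity noted in
Section~\ref{sec.lim}, the measures $\mu_{s_k}$ and $\mu_{t_k}$ have a common
limit $\nu$, and either $\nu\le\mu_t$ or $\nu\ge\mu_t$. Since $c_*$ is finite,
$\nu(\phi)=\mu_t(\phi)$, and hence $\nu=\mu_t$ on $\{\phi>0\}$. Applying (C) to
$\frac1{2\pi}\mu_{t_k}$ gives $c_*\le\cB(\nu,\phi)=\cB(\mu_t,\phi)$, which is
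\eqref{brakke.pt}. \qed

\begin{thebibliography}{99}

\bibitem{Allard} W.~K. Allard, \emph{An integrality theorem and a regularity
theorem for surfaces whose first variation with respect to a parametric elliptic
integrand is controlled}, Proc. Sympos. Pure Math. \textbf{44} (1986), 1--28.

\bibitem{AS} L.~Ambrosio and H.~M. Soner, \emph{A measure theoretic approach to
higher codimension mean curvature flows}, Ann. Scuola Norm. Sup. Pisa Cl. Sci.
(4) \textbf{25} (1997), 27--49.

\bibitem{Bog} E.~B. Bogomol'nyi, \emph{The stability of classical solutions},
Soviet J. Nuclear Phys. \textbf{24} (1976), 449--454.

\bibitem{Brakke} K.~A. Brakke, \emph{The motion of a surface by its mean
curvature}, Princeton University Press, 1978.

\bibitem{DDG} G.~De~Philippis, A.~De~Rosa and F.~Ghiraldin,
\emph{Rectifiability of varifolds with locally bounded first variation with
respect to anisotropic surface energies}, Comm. Pure Appl. Math. \textbf{71}
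(2018), 1123--1148.

\bibitem{Federer} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{FI} M.~Freguglia and M.~Inversi, \emph{Diffuse approximation of the
Willmore energy via the Allen--Cahn first variation}, arXiv:2612.31321 (2026).

\bibitem{Il93} T.~Ilmanen, \emph{Convergence of the Allen--Cahn equation to
Brakke's motion by mean curvature}, J. Differential Geom. \textbf{38} (1993),
417--461.

\bibitem{Il94} T.~Ilmanen, \emph{Elliptic regularization and partial regularity
for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994),
no.~520.

\bibitem{JT} A.~Jaffe and C.~Taubes, \emph{Vortices and monopoles},
Birkh\"auser, 1980.

\bibitem{Lahiri} A.~Lahiri, \emph{Equality of the usual definitions of Brakke
flow}, arXiv:1705.08789 (2017).

\bibitem{Gamma} D.~Parise, A.~Pigati and D.~Stern, \emph{Convergence of the
self-dual $U(1)$-Yang--Mills--Higgs energies to the $(n-2)$-area functional},
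Comm. Pure Appl. Math. \textbf{77} (2024); arXiv:2103.14615.

\bibitem{PPS} D.~Parise, A.~Pigati and D.~Stern, \emph{The parabolic
$U(1)$-Higgs equations and codimension-two mean curvature flows}, Geom. Funct.
Anal. \textbf{34} (2024); arXiv:2307.15134.

\bibitem{PS} A.~Pigati and D.~Stern, \emph{Minimal submanifolds from the abelian
Higgs model}, Invent. Math. \textbf{223} (2021), 1027--1095.

\bibitem{RS} M.~R\"oger and R.~Sch\"atzle, \emph{On a modified conjecture of De
Giorgi}, Math. Z. \textbf{254} (2006), 675--714.

\bibitem{Sato} N.~Sato, \emph{A simple proof of convergence of the Allen--Cahn
equation to Brakke's motion by mean curvature}, Indiana Univ. Math. J.
\textbf{57} (2008), 1743--1751.

\bibitem{Simon} L.~Simon, \emph{Lectures on geometric measure theory}, Proc.
Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, 1983.

\bibitem{Taubes} C.~H. Taubes, \emph{On the equivalence of the first and second
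order equations for gauge theories}, Comm. Math. Phys. \textbf{75} (1980),
207--227.

\bibitem{Tonegawa} Y.~Tonegawa, \emph{Integrality of varifolds in the singular
limit of reaction-diffusion equations}, Hiroshima Math. J. \textbf{33} (2003),
323--341.

\end{thebibliography}

\end{document}
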